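\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\cha}{char}

\title[Characterization of log Fano pairs]{Characterization of log Fano pairs via anticanonical models in arbitrary dimension and characteristic}
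\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Park characterized the smooth surfaces that carry a klt, or a weak lc, del Pezzo pair by the singularities of their anticanonical models. We extend the klt case to normal projective varieties of any dimension and characteristic, with klt taken in a uniform sense. Neither resolution of singularities nor finite generation is assumed, and the uniformity is automatic for Frobenius split varieties. We show that the weak lc case fails in every dimension at least three, and we find the condition that repairs it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, and its characteristic is arbitrary unless we specify it. Let $X$ be a smooth projective surface with $-K_X$ big. Hwang and Park proved that $X$ carries a klt (resp. weak lc) del Pezzo pair exactly when its anticanonical model is a klt (resp. lc) del Pezzo surface \cite[Theorem 1.1]{HP}. Their theorem holds in every characteristic, and their anticanonical model is defined without assuming that the anticanonical ring $R(-K_X)$ is finitely generated. We study both cases of this theorem in higher dimensions.

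Let $X$ be a normal projective variety with $-K_X$ big. For a prime divisor $E$ over $X$, write $A_{X,\Gamma}(E)$ for its log discrepancy, and put
$$a_X(E):=\sup\{A_{X,\Gamma}(E)\mid \Gamma\geq 0,\ \Gamma\sim_{\Q}-K_X\}.$$
If $R(-K_X)$ is finitely generated, then $a_X$ is the log discrepancy function of $Y=\Proj R(-K_X)$. For a smooth surface, it is that of the model used in \cite{HP}. We therefore regard $a_X$ as the log discrepancy function of the anticanonical model in all cases.

We call a pair, or the anticanonical model, \emph{uniformly klt} if every effective Cartier divisor has positive log canonical threshold with respect to it (Definition \ref{unif}). For a pair that admits a log resolution, this is the same as being klt. Our first main theorem is the following.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety with big anticanonical divisor. Then $(X,\Delta)$ is a uniformly klt Fano pair for some effective $\Q$-divisor $\Delta$ if and only if the anticanonical model of $X$ is uniformly klt. If $X$ is smooth, these conditions hold if and only if $(X,\Delta)$ is a klt Fano pair for some effective $\Q$-divisor $\Delta$.
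\end{theorem}

Over the complex numbers, the klt case of \cite{HP} was extended to $\Q$-Gorenstein varieties by Cascini--Gongyo \cite{CG} and Choi--Hwang--Park \cite{CHP}, and to normal varieties by Zhu \cite{Zhu}. Criteria that do not mention finite generation were given by Choi--Park \cite{CP}, to whom the function $a_X$ is due, and by Xu \cite{Xu}. Over an arbitrary field, the closest result is a criterion of Lee \cite[Section 1]{Lee}, which assumes that the divisor is $\Q$-Cartier, that its section ring is finitely generated, and that a log resolution exists. Theorem \ref{main} needs none of these three assumptions.

Theorem \ref{main} follows from a quantitative statement that holds whatever the singularities of the anticanonical model are. The error is measured by a function $\lambda\geq 1$ defined in Subsection \ref{gauge_s}. When $X$ is smooth, $\lambda$ lies between two positive multiples of $A_X$.

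\begin{theorem}\label{approx}
Let $X$ be a normal projective variety with big anticanonical divisor. For every $\epsilon>0$, there is an effective $\Q$-divisor $\Delta$ such that $-(K_X+\Delta)$ is ample and
$$a_X(E)-\epsilon\lambda(E)\leq A_{X,\Delta}(E)\leq a_X(E)$$
for every prime divisor $E$ over $X$.
\end{theorem}

In positive characteristic, it is not known whether a klt variety without a log resolution is uniformly klt. We settle this for Frobenius split varieties, in every dimension.

\begin{theorem}\label{split}
Assume that $\cha(k)=p>0$. Let $X$ be a normal projective variety with big anticanonical divisor. Suppose that $X$ is globally F-split, or that $R(-K_X)$ is finitely generated and $\Proj R(-K_X)$ is F-pure. Then $X$ carries a uniformly klt Fano pair if and only if $\inf_E a_X(E)>0$. When $R(-K_X)$ is finitely generated, this means exactly that $\Proj R(-K_X)$ is klt.
\end{theorem}

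We turn to the weak lc case. Here the statement of \cite{HP} does not extend, and no other condition on the anticanonical model alone can replace it.

\begin{theorem}\label{example}
For every $n\geq 3$, there are smooth projective rational $n$-folds $X_0$ and $X_1$ with big anticanonical divisors and finitely generated anticanonical rings such that
\begin{enumerate}
\item their anticanonical models are isomorphic lc Fano varieties, and
\item $X_0$ carries a weak lc Fano pair, while $X_1$ does not.
\end{enumerate}
\end{theorem}

What is missing is a condition on the nef cone of $X$. Let $Y$ be a normal projective variety birational to $X$, and let $W$ be a normal projective model dominating both. We say that a $\Q$-Cartier divisor $M$ on $X$ \emph{descends to $Y$ at a point $y$} if, over some neighborhood $U$ of $y$, the pull-back of $M$ to $W$ is the pull-back of a $\Q$-Cartier divisor on $U$.

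\begin{theorem}\label{lc}
Let $X$ be a normal projective variety with big anticanonical divisor and finitely generated anticanonical ring, and let $Y=\Proj R(-K_X)$. Assume that $\cha(k)=0$ or $\dim X\leq 3$.
\begin{enumerate}
\item $X$ carries a weak lc Fano pair if and only if $Y$ is lc and some nef and big divisor on $X$ descends to $Y$ at the generic point of every lc center of $Y$.
\item $X$ carries an lc Fano pair if and only if $Y$ is lc and the map $Y\dashrightarrow X$ is defined at the generic point of every lc center of $Y$.
\end{enumerate}
\end{theorem}

For a surface, $X\to Y$ is a morphism, and the pull-back of $-K_Y$ satisfies the condition in (1). This is why the condition does not appear in \cite{HP}. Theorem \ref{lc} is a part of Theorem \ref{cone}, which also treats semiample anti-log canonical divisors without any finite generation hypothesis. For earlier comparisons between weak lc Fano pairs and log Calabi--Yau pairs, see \cite{CHP} and \cite{Go}.

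\begin{remark}
Our results fall short of a word-for-word extension of the klt case in positive characteristic in two respects. We do not prove that a variety with a klt Fano pair has a finitely generated anticanonical ring. We also do not remove the word `uniformly' when the anticanonical model neither has a log resolution nor satisfies the hypothesis of Theorem \ref{split}. The restriction on $k$ or $\dim X$ in Theorem \ref{lc} serves only to provide log resolutions, and the `only if' parts hold without it.
\end{remark}

\section{Preliminaries}\label{prelim}

Let $X$ be a normal projective variety of dimension $n$ with function field $K$. We identify a prime divisor $E$ over $X$ with the valuation $\ord_E$ of $K$. We fix a nonzero rational $n$-form $\omega$, and take $\dv(\omega)$ as the canonical divisor on every model. Inequalities between functions of $E$ are meant to hold for all $E$.

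\subsection{Definitions of log Fano pairs}
A \emph{subpair} $(X,\Delta)$ consists of $X$ and a $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. It is a \emph{pair} if $\Delta\geq 0$. Its log discrepancies are
$$A_{X,\Delta}(E)=1+\ord_E\omega-\ord_E(K_X+\Delta).$$
It is \emph{klt} (resp. \emph{lc}) if $A_{X,\Delta}>0$ (resp. $A_{X,\Delta}\geq 0$). An \emph{lc center} of an lc subpair is the center of a divisor with log discrepancy zero. A pair is \emph{Fano} (resp. \emph{weak Fano}) if $-(K_X+\Delta)$ is ample (resp. nef and big). A Weil divisor is \emph{big} if it is $\Q$-linearly equivalent to the sum of an ample and an effective $\Q$-divisor.

\begin{definition}\label{unif}
A real function $a$ on the prime divisors over $X$ is \emph{uniformly positive} if, for every effective Cartier divisor $G$ on $X$, there is a $\delta>0$ such that $a(E)\geq\delta\ord_EG$ for all $E$. A subpair $(X,\Delta)$ is \emph{uniformly klt} if $A_{X,\Delta}$ is uniformly positive. The anticanonical model of $X$ is \emph{uniformly klt} if $a_X$ is uniformly positive.
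\end{definition}

A uniformly positive function is positive. The notion does not depend on the projective model. Indeed, let $g\colon W\to X$ be a birational morphism of normal projective varieties, and let $G$ be an effective Cartier divisor on $W$. Then $g_*\OO_W(-G)$ is a nonzero ideal, so $G\leq g^*G'$ for some effective Cartier divisor $G'$ on $X$.

\subsection{Estimates for orders of vanishing}\label{gauge_s}
The next lemma is well known, and we recall why it is independent of the characteristic.

\begin{lemma}\label{mult}
Let $G$ be an effective $\Q$-divisor on a smooth variety $Z$, with multiplicity at most $d$ at every point. Then $\ord_EG\leq d\,A_Z(E)$ for every $E$ with a center on $Z$.
\end{lemma}

\begin{proof}
We may take $d=1$, and we must show that $A_{Z,G}(E)\geq 0$. By Zariski's lemma \cite[Lemma 2.45]{KM}, $E$ is reached by blowing up its center finitely many times. At each step we work near the generic point of the center, where the center and the ambient variety are smooth. The center has codimension at least two, so the exceptional divisor enters the crepant boundary with coefficient at most $0$. Discarding it can only lower log discrepancies, and the strict transform of $G$ again has multiplicity at most one. The assertion follows by induction on the number of blow-ups.
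\end{proof}

Thus a smooth projective variety is uniformly klt. If a klt subpair has a log resolution $Z$, then its log discrepancy function is at least $\delta A_Z$ for some $\delta>0$, so it is uniformly klt.

For a general $X$, fix a finite separable morphism $\pi\colon X\to\P^n$, for instance a general linear projection. Let $\Ram$ be its ramification divisor, and put
$$\lambda:=A_{X,-\Ram},\qquad d(G):=\deg\pi_*G .$$

\begin{lemma}\label{gauge}
\begin{enumerate}
\item We have $\lambda\geq 1$, and $\ord_EG\leq d(G)\lambda(E)$ for every effective $\Q$-Cartier divisor $G$.
\item For $f\in K^*$ and for a subpair $(X,\Delta)$, the functions $|\ord_Ef|$ and $|A_{X,\Delta}(E)|$ are bounded by a constant multiple of $\lambda(E)$.
\item Suppose that $a\geq A_{X,\Delta}$ for some subpair $(X,\Delta)$. Then $a$ is uniformly positive if and only if $a\geq\delta\lambda$ for some $\delta>0$.
\end{enumerate}
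\end{lemma}

\begin{proof}
The restriction of $\ord_E$ to $k(\P^n)$ is $e\ord_F$ for a prime divisor $F$ over $\P^n$ and an integer $e\geq 1$. A form with a simple pole along $F$ pulls back to a form with at most a simple pole along $E$. Hence $\lambda(E)\geq eA_{\P^n}(F)\geq 1$. Since $G\leq\pi^*\pi_*G$, Lemma \ref{mult} gives
$$\ord_EG\leq e\ord_F(\pi_*G)\leq e\,d(G)A_{\P^n}(F)\leq d(G)\lambda(E).$$
This proves (1). Both $\ord_Ef$ and $A_{X,\Delta}(E)-\lambda(E)$ are the orders of fixed $\Q$-Cartier divisors, and such a divisor lies between $-G$ and $G$ for some effective Cartier divisor $G$. This gives (2). It also gives $\lambda(E)\leq a(E)+\ord_EG$ in the situation of (3), and (3) follows from this and (1).
\end{proof}

If $X$ is smooth, then $A_X\leq\lambda\leq cA_X$ for some $c>0$, by Lemma \ref{mult}.

\subsection{Geometry of anticanonical models}\label{models}
From now on, $-K_X$ is big. For a nonzero rational section $s$ of $\omega_X^{-m}$, put
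$$a_s(E):=1-\tfrac1m\ord_Es,$$
where $s$ is viewed as a rational section of $\omega^{-m}$ on a model containing $E$. This is the log discrepancy function of $(X,\frac1m\dv_X(s))$. Let $R_m:=H^0(X,-mK_X)$. When $R_m\neq 0$, put $a_m:=\max_{0\neq s\in R_m}a_s$. Then $a_X=\sup_ma_m$, and $a_{lm}\geq a_m$ for all $l\geq1$.

\begin{lemma}\label{upper}
Let $(X,\Delta)$ be a pair such that $-(K_X+\Delta)$ is nef. Then $A_{X,\Delta}\leq a_X$. If $-(K_X+\Delta)$ is semiample, then $A_{X,\Delta}\leq a_m$ for every sufficiently divisible $m$.
\end{lemma}

\begin{proof}
Suppose that $|-m(K_X+\Delta)|$ is free. Given $E$, choose a member $T$ that does not contain the center of $E$. Then $m\Delta+T\in|-mK_X|$, so $a_m(E)\geq A_{X,\Delta}(E)$. In the nef case, choose $F\geq 0$ with $-(K_X+F)$ ample, apply this to $(1-t)\Delta+tF$, and let $t\to 0$.
\end{proof}

Suppose that $R_m$ defines a birational map. Let $Y_m$ be the normalization of its image, and let $H_m$ be the ample divisor on $Y_m$ induced by a hyperplane. Take a normal projective model $W$ with birational morphisms $g\colon W\to X$ and $h\colon W\to Y_m$, and put
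$$B_W:=\sum_{E\subset W}(1-a_m(E))E,\qquad B_m:=h_*B_W.$$
Then $mB_W$ is the fixed part of $R_m$, viewed as a space of rational sections of $\omega_W^{-m}$, and the moving part is free. Hence
\begin{equation}\label{crepant}
K_W+B_W=h^*(K_{Y_m}+B_m)\sim_{\Q}-\tfrac1mh^*H_m,\qquad A_{Y_m,B_m}=a_m .
\end{equation}
We call the subpair $(Y_m,B_m)$ the \emph{$m$-th anticanonical model}. Note that $g_*B_W\geq 0$.

\begin{lemma}\label{fg}
Suppose that $R(-K_X)$ is finitely generated, and let $Y=\Proj R(-K_X)$. Then $(Y_m,B_m)=(Y,0)$ and $a_X=a_m=A_Y$ for every sufficiently divisible $m$. In particular, $-K_Y$ is ample.
\end{lemma}

\begin{proof}
Choose $m$ such that $R':=\bigoplus_lR_{lm}$ is generated in degree one. Then $a_{lm}=a_m$ for all $l$, so $a_X=a_m$. View $R'$ as a subring of $K[t]$. It is cut out of $K[t]$ by the conditions $v_F\geq 0$, where $F$ runs over the prime divisors on $X$ and
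$$v_F\Big(\sum f_lt^l\Big):=\min_l\big(\ord_Ff_l-lm\mult_FK_X\big).$$
Thus $R'$ is a Krull domain, defined by the $v_F$ and the essential valuations of $K[t]$. In particular, $Y$ is normal and $Y=Y_m$.

A prime divisor $F'$ on $Y$ corresponds to a homogeneous prime $\mathfrak p$ of height one that does not contain $R_m$. By \cite[Theorem 12.3]{Mat}, $R'_{\mathfrak p}$ is the ring of one of the defining valuations. This valuation is nontrivial on $K$, so it is $v_F$ with $F=F'$. An element of $R_m\setminus\mathfrak p$ shows that $a_m(F')=1$. Hence $B_m=0$, and (\ref{crepant}) gives the rest.
\end{proof}

If $X$ is smooth, then $a_X(E)=A_X(E)-\ord_E\|-K_X\|$, where the last term is the asymptotic order of vanishing. For a smooth surface with Zariski decomposition $-K_X=P+N$, this gives $a_X=A_{X,N}$, which is the log discrepancy function of the anticanonical model of \cite{HP}.

\section{KLT Fano pairs}\label{klt_s}
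We prove Theorem \ref{approx} in two steps. First we approximate $a_X$ by $a_m$, and then we approximate $a_m$ by a single $a_s$.

Put $D:=-K_X$, and identify $R_m$ with $H^0(X,D\cdot m)\subset K$ by writing $s=f\omega^{-m}$. Let
$$\mu_m(E):=\tfrac1m\min_{0\neq f\in R_m}\ord_Ef,\qquad \mu:=\inf_m\mu_m,$$
so that $a_m(E)=1+\ord_E\omega-\mu_m(E)$. Fix an effective Cartier divisor $G\geq D$. Then $\mu_m(E)\geq-\ord_EG$, and hence $\mu\geq -d(G)\lambda$. Since $D$ is big, $R_m\neq0$ for all large $m$. As $m\mu_m$ is subadditive, $\mu_m$ converges to $\mu$ pointwise.

In characteristic $p>0$, we write $\mathcal C$ for the Cartier operator on rational $n$-forms. It satisfies $\mathcal C(f^p\theta)=f\,\mathcal C(\theta)$, and a computation with a $p$-basis of the local ring at $E$ gives
\begin{equation}\label{cartier}
\ord_E\mathcal C(\theta)+1\geq\tfrac1p(\ord_E\theta+1).
\end{equation}

\subsection{Uniform convergence}
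On smooth varieties, estimates of the following kind go back to \cite{ELS} in characteristic zero and to \cite{Mus} in positive characteristic. In positive characteristic we argue directly on $X$.

\begin{lemma}\label{conv}
There is a constant $c$ such that $a_m\geq a_X-\frac cm\lambda$ for all large $m$.
\end{lemma}

\begin{claim}\label{cl}
There are an effective Weil divisor $G_1$ on $X$ and a constant $c_1$ with the following property. For every $l\geq 1$ and every $E$, some nonzero $u\in H^0(X,lD+G_1)$ satisfies $\ord_Eu\leq l\mu(E)+c_1\lambda(E)$.
\end{claim}

Lemma \ref{conv} follows from Claim \ref{cl}. Indeed, since $D$ is big, there are an integer $m_0>0$ and a nonzero $u_0\in H^0(X,m_0D-G_1)$. Then $u_0u\in R_{l+m_0}$. By Lemma \ref{gauge} (2) and the lower bound on $\mu$, we have $\ord_E(u_0u)\leq(l+m_0)\mu(E)+c\lambda(E)$ with $c$ independent of $l$ and $E$.

\begin{proof}[Proof of Claim \ref{cl}]
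Suppose that $\cha(k)=p>0$. Choose a separating transcendence basis $x_1,\dots,x_n$ of $K$, and put $\eta:=\dlog x_1\wedge\dots\wedge\dlog x_n$. For $q=p^e$, every $f\in K$ has a unique expansion
$$f=\sum_{0\leq\alpha_1,\dots,\alpha_n<q}x^\alpha f_\alpha^q,$$
and $f_\alpha\eta=\mathcal C^e(fx^{-\alpha}\eta)$. For a prime divisor $F$ on $X$, put $b_F:=\ord_F\eta+1\geq 0$. By (\ref{cartier}),
\begin{equation}\label{root}
\ord_Ff_\alpha\geq\tfrac1q\ord_Ff-\sum_i|\ord_Fx_i|-\big(1-\tfrac1q\big)b_F .
\end{equation}
Let $\Sigma$ be the finite set of components of $D$, of $\dv(\eta)$ and of the $\dv(x_i)$, and put
$$G_1:=\sum_{F\in\Sigma}\Big(b_F+\sum_i|\ord_Fx_i|\Big)F.$$
Let $f\in R_{ql}$. For $F\notin\Sigma$, the inequality (\ref{root}) gives $\ord_Ff_\alpha>-1$, and so $\ord_Ff_\alpha\geq 0$. Together with (\ref{root}) for $F\in\Sigma$, this shows that every $f_\alpha$ lies in $H^0(X,lD+G_1)$.

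Now fix $l$ and $E$. For large $q$, there is a nonzero $f\in R_{ql}$ with $\frac1q\ord_Ef\leq l\mu(E)+1$. Some term of its expansion has order at most $\ord_Ef$ along $E$. For that term,
$$\ord_Ef_\alpha\leq l\mu(E)+1+\sum_i|\ord_Ex_i|.$$
By Lemma \ref{gauge}, we can take $u=f_\alpha$.

Suppose that $\cha(k)=0$. Take a resolution $\rho\colon Z\to X$, and put $L:=\rho^*G-\rho_*^{-1}(G-D)$. Then $\rho_*L=D$ and $H^0(Z,mL)=R_m$ for all $m$, so $\ord_E\|L\|=\mu(E)+\ord_EL$. We use two standard facts on the asymptotic multiplier ideals $\mathcal J_l:=\mathcal J(\|lL\|)$ from \cite[Sections 11.1 and 11.2]{Laz}. There is an effective divisor $A$ such that $\OO_Z(lL+A)\otimes\mathcal J_l$ is globally generated for all $l$. Moreover, the base ideal of $|jlL|$ is contained in $\mathcal J_l^{\,j}$ for all $j$. The second fact gives $\ord_E\mathcal J_l\leq l\ord_E\|L\|$. The first then gives a nonzero $u\in H^0(Z,lL+A)$ with $\ord_Eu\leq l\mu(E)$. We take $G_1=\rho_*A$.
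\end{proof}

\subsection{Choice of a boundary divisor}
The next lemma replaces Bertini's theorem. Averaging many members of a linear system is a familiar device (cf. \cite{Tan} and \cite{Lee}). Lemma \ref{gauge} allows us to use it without a resolution.

\begin{lemma}\label{average}
Let $R_m\neq 0$ and $\epsilon>0$. There are an integer $N>0$ and a nonzero $s\in R_{Nm}$ such that $a_s\geq a_m-\epsilon\lambda$.
\end{lemma}

\begin{proof}
Let $r=\dim R_m$ and $N\geq r$. Since $k$ is infinite, there are $s_1,\dots,s_N\in R_m$ such that any $r$ of them form a basis. Write $s_i=f_i\omega^{-m}$, and let $s:=s_1\cdots s_N$. Then $a_s$ is the mean of the $a_{s_i}$.

Fix $E$. The elements $f\in R_m$ with $\ord_Ef>m\mu_m(E)$ form a proper subspace. Hence $a_{s_i}(E)=a_m(E)$ for all but at most $r-1$ indices $i$. For every $i$, the divisor $\dv(f_i)+mG$ is effective and linearly equivalent to $mG$, so Lemma \ref{gauge} (1) gives
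$$a_m(E)-a_{s_i}(E)=\tfrac1m\ord_Ef_i-\mu_m(E)\leq\tfrac1m\ord_E(\dv(f_i)+mG)\leq d(G)\lambda(E).$$
Thus $a_s\geq a_m-\frac{r-1}{N}d(G)\lambda$, and we take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
By Lemmas \ref{conv} and \ref{average}, there is an effective $\Gamma\sim_{\Q}-K_X$ with $A_{X,\Gamma}\geq a_X-\frac\epsilon2\lambda$. Choose $F\geq 0$ with $-(K_X+F)$ ample, and let $\Delta:=(1-t)\Gamma+tF$ for a small rational $t>0$. Then $-(K_X+\Delta)\sim_{\Q}-t(K_X+F)$ is ample, and
$$A_{X,\Delta}=A_{X,\Gamma}+t(A_{X,F}-A_{X,\Gamma})\geq A_{X,\Gamma}-\tfrac\epsilon2\lambda$$
by Lemma \ref{gauge} (2). The upper bound is Lemma \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(X,\Delta)$ is a uniformly klt Fano pair, then $a_X\geq A_{X,\Delta}$ is uniformly positive. Conversely, suppose that $a_X$ is uniformly positive. Then $a_X\geq\delta\lambda$ for some $\delta>0$, by Lemma \ref{gauge} (3). Theorem \ref{approx} with $\epsilon=\delta/2$ gives a Fano pair with $A_{X,\Delta}\geq\frac\delta2\lambda$, and this pair is uniformly klt.

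Finally, let $X$ be smooth, and let $(X,\Delta)$ be a klt Fano pair. For a small rational $t>0$, the pair $(X,(1-t)\Delta)$ is still Fano. Its log discrepancy function is $(1-t)A_{X,\Delta}+tA_X\geq tA_X$, so it is uniformly klt.
\end{proof}

For smooth varieties, we obtain higher-dimensional forms of the criteria of \cite{HP} on the coefficients of the negative part of $-K_X$.

\begin{corollary}\label{cri}
Let $X$ be a smooth projective variety with $-K_X$ big.
\begin{enumerate}
\item $X$ carries a klt Fano pair if and only if there is a $\delta>0$ such that $\ord_E\|-K_X\|\leq(1-\delta)A_X(E)$ for all $E$.
\item We have $\ord_E\|-K_X\|\leq A_X(E)$ for all $E$ if and only if, for every rational $t\in(0,1)$, there is a Fano pair $(X,\Delta)$ such that $(X,t\Delta)$ is klt.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $A_X\leq\lambda\leq cA_X$, assertion (1) restates Theorem \ref{main}. For (2), we use $A_{X,t\Delta}=tA_{X,\Delta}+(1-t)A_X$. If $a_X\geq0$, this is positive for the divisor $\Delta$ given by Theorem \ref{approx} with $\epsilon<(1-t)/c$. Conversely, Lemma \ref{upper} gives $ta_X+(1-t)A_X>0$ for all $t<1$, and so $a_X\geq 0$.
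\end{proof}

\section{Weak LC Fano pairs}\label{lc_s}
We determine which nef divisors are anti-log canonical divisors of lc pairs, up to a positive multiple.

\begin{theorem}\label{cone}
Let $X$ be a normal projective variety with $-K_X$ big, and assume that $\cha(k)=0$ or $\dim X\leq3$. Let $M$ be a nef $\Q$-Cartier divisor on $X$. Suppose that $R(-K_X)$ is finitely generated or that $M$ is semiample. Then the following are equivalent.
\begin{enumerate}
\item There is an lc pair $(X,\Delta)$ with $-(K_X+\Delta)\sim_{\Q}\epsilon M$ for some rational $\epsilon>0$.
\item For every sufficiently divisible $m$, the subpair $(Y_m,B_m)$ is lc, and $M$ descends to $Y_m$ at the generic point of each of its lc centers.
\item The condition in $(2)$ holds for some $m$ such that $R_m$ defines a birational map.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(3)$ is trivial. For the other two, we keep the notation $g\colon W\to X$, $h\colon W\to Y_m$ and $B_W$ of Subsection \ref{models}.

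\subsection{$(1)\Rightarrow(2)$}
By Lemmas \ref{upper} and \ref{fg}, we have $a_m\geq A_{X,\Delta}\geq 0$ for every sufficiently divisible $m$. Thus $(Y_m,B_m)$ is lc. Consider the $\Q$-Cartier divisor
$$\Theta:=g^*(K_X+\Delta)-h^*(K_{Y_m}+B_m).$$
We have $\ord_E\Theta=a_m(E)-A_{X,\Delta}(E)$, so $\Theta$ is effective. Moreover, $-\Theta$ is $h$-nef because $M$ is nef. By the negativity lemma \cite[Lemma 3.39 (2)]{KM}, each fiber of $h$ is either contained in $\Supp\Theta$ or disjoint from it.

Let $E$ be a divisor with $a_m(E)=0$, and let $V$ be its center on $Y_m$. Then $\ord_E\Theta=0$, so the center of $E$ on $W$ is not contained in $\Supp\Theta$. Hence some fiber over a point of $V$ is disjoint from $\Supp\Theta$. As $h$ is proper, $\Theta$ vanishes over an open set containing the generic point of $V$. Over this open set, $g^*(K_X+\Delta)=h^*(K_{Y_m}+B_m)$. Thus $M$ descends at the generic point of $V$.

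\subsection{$(3)\Rightarrow(1)$}
Projective log resolutions exist under our assumption (see \cite{CoP} and \cite{Cut} for threefolds). In particular, $(Y_m,B_m)$ has finitely many lc centers. Let $y_1,\dots,y_j$ be their generic points.

For a sufficiently divisible $r>0$, the line bundle $\OO_W(-rg^*M)$ is the pull-back of a line bundle over a neighborhood of each $y_i$. Hence $\mathcal F:=h_*\OO_W(-rg^*M)$ is invertible near $y_i$, and $h^*\mathcal F\to\OO_W(-rg^*M)$ is an isomorphism there. For large $l$, the sheaf $\mathcal F\otimes\OO(lH_m)$ is globally generated, so it has a nonzero section that generates it at every $y_i$. This section defines an effective divisor
$$N\sim lh^*H_m-rg^*M$$
that is disjoint from the fibers over $y_1,\dots,y_j$. In particular, $\ord_EN=0$ whenever $a_m(E)=0$.

After replacing $W$ by a higher model, we may assume that $W$ is smooth and that $\Sigma:=\Supp B_W\cup\Supp N$ has simple normal crossings. The coefficients of $B_W$ are at most one, and no component with coefficient one lies in $N$. Thus $B_W+tN\leq\Sigma$ for a small rational $t>0$, which we take less than $\frac1{lm}$.

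We now apply Bertini's theorem in characteristic zero, and Tanaka's theorem \cite[Theorem 1]{Tan} in positive characteristic. The latter says that, for a projective lc pair over $k$ with a log resolution, every semiample $\Q$-divisor is $\Q$-linearly equivalent to an effective one whose addition to the boundary keeps the pair lc. We obtain an effective
$$T\sim_{\Q}\big(\tfrac1m-tl\big)h^*H_m$$
such that $(W,\Sigma+T)$ is lc. Put $\Delta_W:=B_W+tN+T$. Then $(W,\Delta_W)$ is lc, and (\ref{crepant}) gives
$$K_W+\Delta_W\sim_{\Q}-tr\,g^*M.$$
Since $g_*B_W\geq0$, the divisor $\Delta:=g_*\Delta_W$ is effective. We have $K_X+\Delta\sim_{\Q}-trM$ and $K_W+\Delta_W=g^*(K_X+\Delta)$. Therefore $(X,\Delta)$ is lc, and Theorem \ref{cone} is proved.

\begin{proof}[Proof of Theorem \ref{lc}]
By Lemma \ref{fg}, we have $(Y_m,B_m)=(Y,0)$ for sufficiently divisible $m$. Assertion (1) is Theorem \ref{cone} for nef and big $M$.

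For (2), we apply Theorem \ref{cone} to an ample $M$. If $Y\dashrightarrow X$ is defined at $y$, then $M$ descends at $y$. Conversely, suppose that $M$ descends over an open set $U\subset Y$. Then $g$ contracts every fiber of $h$ over $U$, since $M$ is ample. As $Y$ is normal, $Y\dashrightarrow X$ is a morphism on $U$.
\end{proof}

\begin{remark}
In dimension at least three, a weak lc Fano pair need not have a finitely generated anticanonical ring, as the construction of Gongyo \cite[Section 5]{Go} shows. Let $S$ be the blow-up of the complex projective plane at nine very general points, and let $H$ be ample on $S$. Let $E$ be the section of $X=\P_S(\OO\oplus\OO(H))$ with normal bundle $-H$. Then $-(K_X+E)$ is nef and big, but it restricts to $-K_S$ on $E$, so it is not semiample. The divisor $-K_S-tH$ is not pseudo-effective for $t>0$, so $mE$ is fixed in $|-mK_X|$. Hence $R(-K_X)=R(-(K_X+E))$ is not finitely generated.
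\end{remark}

\section{Two varieties with the same anticanonical model}
This section contains the proof of Theorem \ref{example}. Like the example in the preceding remark, it uses $\P^1$-bundles over a rational surface.

Choose four fibers of each projection of $\P^1\times\P^1$, and let $S$ be the blow-up at their sixteen intersection points. Denote by $F_1$ and $F_2$ the pull-backs of the two fiber classes, and by $e$ the sum of the exceptional curves. Let $B_i\sim4F_i-e$ be the sum of the strict transforms of the four chosen fibers in the class $F_i$. Then $B:=B_1+B_2$ consists of eight disjoint smooth $(-4)$-curves, and $B\sim-2K_S$. Put
$$P:=4F_1+4F_2-e\sim B_1+4F_2\sim B_2+4F_1 .$$
Since $B_1\cap B_2=\emptyset$, the system $|P|$ is free. We have $P^2=16$, and $P.C=0$ for every component $C$ of $B$. Thus $B$ is exceptional for the birational contraction defined by $P$, and
\begin{equation}\label{sections}
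H^0(S,jP+rB)=\begin{cases}H^0(S,jP)&\text{if $j\geq0$ and $r\geq0$,}\\ 0&\text{if $j<0$.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{example}]
We first treat $n=3$. For $i=0,1$, let $L_i:=P+iB$, and let
$$\varpi\colon X_i:=\P_S(\OO\oplus\OO(L_i))\to S.$$
Let $E_0$ and $E_\infty$ be the disjoint sections with normal bundles $-L_i$ and $L_i$. Then $-2K_{X_i}\sim2E_0+2E_\infty+\varpi^*B$. By (\ref{sections}),
$$H^0(X_i,-2mK_{X_i})=\bigoplus_{|j|\leq2m}H^0(S,mB+jL_i)\simeq\bigoplus_{0\leq j\leq2m}H^0(S,jP).$$
The isomorphism divides by powers of the equation of $B$, so it respects products. Hence, for both values of $i$, the second Veronese subring of $R(-K_{X_i})$ is that of $R(S,P)[x]$, where $\deg x=1$. It follows that $-K_{X_i}$ is big, that $R(-K_{X_i})$ is finitely generated, and that both anticanonical models are the projective cone $Y=\Proj R(S,P)[x]$.

On $X_0$, the divisor $\Delta:=E_0+\frac12\varpi^*B$ has simple normal crossing support, and $-(K_{X_0}+\Delta)\sim_{\Q}E_\infty$. This divisor is nef and big, because it restricts to $P$ on $E_\infty$. Thus $(X_0,\Delta)$ is a weak lc Fano pair, and $Y$ is an lc Fano variety by Lemmas \ref{upper} and \ref{fg}.

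Now let $\Delta$ be an effective $\Q$-divisor on $X_1$ such that $M:=-(K_{X_1}+\Delta)$ is nef and the coefficient $b$ of $E_0$ in $\Delta$ is at most one. We show that $M\equiv0$. The restriction of $\Delta-bE_0$ to $E_0\simeq S$ is effective, and its class is
$$\tfrac12B-(1-b)L_1-M|_{E_0}.$$
Intersecting with $P$, we obtain $0\leq-16(1-b)-M|_{E_0}.P$. Hence $M|_{E_0}.P=0$, and the Hodge index theorem gives $M|_{E_0}\equiv0$. Since $E_\infty$ is disjoint from $E_0$, it follows that $M\equiv aE_\infty$ for some $a\geq 0$. A component $C$ of $B$, placed in $E_\infty$, satisfies $E_\infty.C=L_1.C=-4$. As $M$ is nef, $a=0$. Thus $X_1$ carries no weak lc Fano pair.

For $n>3$, we take $X_i\times\P^{n-3}$. Both varieties have the anticanonical model $Y\times\P^{n-3}$, and the first carries a weak lc Fano pair. Suppose that the second carries one, with boundary $\Delta$. The restriction of $\Delta$ to a general fiber $X_1\times\{z\}$ is effective and contains $E_0$ with coefficient at most one. By the preceding paragraph, the anti-log canonical divisor is numerically trivial on this fiber. Hence it is not big, which is a contradiction.
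\end{proof}

\section{Globally F-split varieties and klt Fano pairs}
Let $\cha(k)=p>0$. We recall the notions used in Theorem \ref{split}, and refer to \cite{SS} for details.

A \emph{splitting of $K$} is an additive map $\varphi\colon K\to K$ such that $\varphi(c^pf)=c\varphi(f)$ and $\varphi(1)=1$. It corresponds to a rational section $s_\varphi$ of $\omega_X^{1-p}$ through the formula $\varphi(f)\theta=\mathcal C(fs_\varphi\theta^p)$, where $\theta$ is any rational $n$-form. It preserves the structure sheaf of a normal model $U$ if and only if $s_\varphi$ is regular on $U$. A normal variety is \emph{globally F-split} if some splitting preserves its structure sheaf, and it is \emph{F-pure} if this holds locally.

Write $a_\varphi:=a_{s_\varphi}$. Taking $\theta$ with a simple pole along $E$ in (\ref{cartier}), we obtain
\begin{equation}\label{contract}
p\ord_E\varphi(f)\geq\ord_Ef-(p-1)a_\varphi(E).
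\end{equation}
Inequalities of this type were used by Canton \cite{Can} to define log discrepancies of arbitrary valuations.

Let $v$ be a real valuation of $K$ that is trivial on $k$. Let $\rho$ be the rational rank of its value group, and let $d$ be the transcendence degree of its residue field. Then $\rho+d\leq n$, and $v$ is called \emph{Abhyankar} if equality holds. The relation between this condition and Frobenius was studied by Datta--Smith \cite{DS} and Datta \cite{Dat}. We need the following direction.

\begin{lemma}\label{abh}
Suppose that a splitting $\varphi$ of $K$ satisfies $p\,v(\varphi(f))\geq v(f)$ for all $f\in K$. Then $v$ is Abhyankar.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the value group and $\kappa$ the residue field. We have $[\Gamma:p\Gamma]\leq p^\rho$ and $[\kappa:\kappa^p]\leq p^d$, since these bounds hold for all finitely generated subgroups and subextensions. Choose elements of $K^*$ whose values represent $\Gamma/p\Gamma$, and choose lifts of a basis of $\kappa$ over $\kappa^p$. Let $u_1,\dots,u_N$ be all products of an element of the first kind with one of the second kind. Then $N\leq p^{\rho+d}$, and for every $f\in K^*$ there are $c_j\in K$ with
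$$v\Big(f^{-1}-\sum c_j^pu_j\Big)>v(f^{-1}).$$
Multiplying by $f$ and applying $\varphi$, we obtain $v\big(1-\sum c_j\varphi(u_jf)\big)>0$. Hence $\varphi(u_jf)\neq0$ for some $j$. Thus $f\mapsto(\varphi(u_jf))_j$ is an injective $K$-linear map from $F_*K$ to $K^N$. Since $F_*K$ has dimension $p^n$, we conclude that $n\leq\rho+d$.
\end{proof}

We also use local uniformization of Abhyankar valuations, due to Knaf--Kuhlmann \cite[Theorem 1.1]{KK}. Given an Abhyankar valuation $v$ and a finite set of nonzero elements of its valuation ring, there is a smooth model $Z$ of $K$ on which $v$ has a center $z$ of codimension $\rho$. It can be chosen so that each given element is a unit times a monomial in a regular system of parameters $x_1,\dots,x_\rho$ of $\OO_{Z,z}$.

\begin{proof}[Proof of Theorem \ref{split}]
If $X$ carries a uniformly klt Fano pair, then $a_X\geq\delta\lambda\geq\delta$ for some $\delta>0$, by Theorem \ref{main} and Lemma \ref{gauge}. If $R(-K_X)$ is finitely generated, then $a_X=A_Y$ takes values in $\frac1r\Z$, where $r$ is the Cartier index of $K_Y$. So in this case $\inf a_X>0$ means that $Y$ is klt.

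It remains to assume that $\inf a_X=\epsilon_0>0$ and to show that $a_X$ is uniformly positive. Suppose not. By Lemma \ref{gauge} (3), there are divisors $E_i$ with $a_X(E_i)/\lambda(E_i)\to0$.

\smallskip
\noindent\emph{Step 1. A limit valuation.}
After passing to a subsequence, there is a splitting $\varphi$ with $a_\varphi(E_i)\leq a_X(E_i)$ for all $i$. Indeed, if $X$ is globally F-split, we can take $\varphi$ with $s_\varphi\in R_{p-1}$. If $Y$ is F-pure, we may assume that all $E_i$ have a center on one globally F-split open subset of $Y$. Then $s_\varphi$ is regular on that subset, so $a_\varphi(E_i)\leq A_Y(E_i)$.

Fix a nonzero $s_0\in R_m$ for some $m$. Choose an effective Cartier divisor $G\geq-K_X$ such that $\lambda(E)\leq a_{s_0}(E)+\ord_EG$ for all $E$. After passing to a further subsequence, all $E_i$ have a center on one affine open set $U\subset X$ on which $G$ has an equation $\gamma$. Fix a nonprincipal ultrafilter, and put
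$$v(f):=\lim_i\frac{\ord_{E_i}f}{\lambda(E_i)}\qquad(f\in K^*),$$
the limit being taken along it. By Lemma \ref{gauge} (2) the limit is finite, so $v$ is a real valuation of $K$. It is nonnegative on $\OO(U)$. It is nontrivial, because $a_{s_0}\leq a_X$ gives $v(\gamma)\geq1$. By (\ref{contract}), we have $p\,v(\varphi(f))\geq v(f)$ for all $f$. Hence $v$ is Abhyankar by Lemma \ref{abh}.

\smallskip
\noindent\emph{Step 2. Monomial valuations.}
Apply local uniformization to a set containing generators of $\OO(U)$ and elements whose values span the value group over $\Q$. Then $\OO(U)\subset\OO_{Z,z}$, and the numbers $\alpha_j:=v(x_j)$ are linearly independent over $\Q$. For $w\in\R^\rho_{>0}$, let $v_w$ be the monomial valuation with $v_w(x_j)=w_j$. By the independence of the $\alpha_j$, we have $v=v_\alpha$.

Choose units $y_1,\dots,y_d\in\OO_{Z,z}$ that lift a separating transcendence basis of the residue field, and put
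$$\eta:=\dlog x_1\wedge\dots\wedge\dlog x_\rho\wedge\dlog y_1\wedge\dots\wedge\dlog y_d .$$
This form has at most a simple pole along every divisor over $X$. For $w\in\Z^\rho_{>0}$, we have $v_w=c_w\ord_{E_w}$ for a divisor $E_w$ and an integer $c_w\geq1$, and $\eta$ has exactly a simple pole along $E_w$. For a nonzero $s\in R_m$, write $s=f_s\eta^{-m}$. Then
\begin{equation}\label{log}
a_s(E)=1+\ord_E\eta-\tfrac1m\ord_Ef_s\geq-\tfrac1m\ord_Ef_s,
\end{equation}
with equality for $E=E_w$. Define
$$\Phi(w):=\inf\{\tfrac1mv_w(f_s)\mid m\geq1,\ 0\neq s\in R_m\}.$$
Applying (\ref{log}) to the $E_i$ and passing to the limit, we obtain $\Phi(\alpha)\geq0$. Applying it to $E_w$, we obtain $-\Phi(w)=c_w\,a_X(E_w)$. Hence
\begin{equation}\label{gap}
\Phi(w)\leq-\epsilon_0\qquad\text{for all }w\in\Z^\rho_{>0}.
\end{equation}

\smallskip
\noindent\emph{Step 3. Diophantine approximation.}
Put $\gamma':=\gamma\omega/\eta\in K^*$. Since $G\geq-K_X$, we have $\gamma'^mf_s\in\OO(U)\subset\OO_{Z,z}$ for all $s\in R_m$. For a nonzero $f\in\OO_{Z,z}$, the function $w\mapsto v_w(f)$ is concave and nonnegative. Thus $\Phi(w)+v_w(\gamma')$ is a finite concave function on $\R^\rho_{>0}$, and $v_w(\gamma')$ is a difference of two such functions. It follows that $\Phi$ is Lipschitz near $\alpha$, say with constant $c$. It is also homogeneous of degree one.

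By Dirichlet's theorem, for every small $\tau>0$ there are an integer $N\geq1$ and $w\in\Z^\rho_{>0}$ with $|w-N\alpha|<\tau$. Then
$$\Phi(w)=N\Phi(w/N)\geq N\Phi(\alpha)-c\tau\geq-c\tau.$$
For $\tau<\epsilon_0/c$, this contradicts (\ref{gap}). Hence $a_X$ is uniformly positive, and Theorem \ref{main} gives a uniformly klt Fano pair on $X$.
\end{proof}

\end{document}
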